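# Removing the weights: a short proof of well-posedness for Maxwell's equations at a negative-index conical tip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet-Ben Dhia, Chesnel and Rihani proved that the time-harmonic Maxwell equations at a conical tip with critical contrasts in both $\varepsilon$ and $\mu$ are well posed in weighted spaces enlarged by outgoing hypersingularities. We give a short proof of their theorem. The radial map $x\mapsto |x|^{-2\beta}x$ removes the opposite weights on a field and on its curl at the same time, so the weighted vector analysis reduces to the classical $L^2$ theory. The static Maxwell operator is then a composition of three isomorphisms.

## 1. Introduction

Consider
$$\operatorname{curl}E-i\omega\mu H=0,\qquad \operatorname{curl}H+i\omega\varepsilon E=J$$
in a perfectly conducting cavity, where $\varepsilon$ and $\mu$ are negative in an inclusion with a conical tip.

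**Known results.** Bonnet-Ben Dhia, Chesnel and Ciarlet [3] proved the Fredholm property in the usual $L^2$ setting when the scalar operators $\operatorname{div}(\varepsilon\nabla\cdot)$ and $\operatorname{div}(\mu\nabla\cdot)$ are Fredholm in $H^1$. Nguyen and Sil [4] studied smooth interfaces. At a tip with critical contrast the scalar operators are not Fredholm in $H^1$. Rihani [5] showed that they become well posed in weighted spaces enlarged by outgoing singularities.

Building on the scalar theory, Bonnet-Ben Dhia, Chesnel and Rihani treated Maxwell's equations with one critical coefficient [2], and then with two [1]. The main results of [1] are Theorems 4.15 and 5.8 (arXiv numbering), for the electric and the magnetic field. I know of no proof other than theirs, which has two parts.

1. An appendix proves weighted Helmholtz decompositions, weighted vector potentials and three compact embedding results. It uses Kondratiev theory for the scalar and vector Laplacians, the location of the spectrum of the Maxwell Mellin symbol, and the Birman–Solomyak decomposition.
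2. The static operator is inverted by means of two norm equivalences, a T-coercivity operator and an energy-flux identity.

**What is new.** We prove both theorems together, under the same hypotheses and in the same spaces. Part 1 is replaced by one change of variables (Section 3). Part 2 is replaced by a factorization through a quotient space (Section 4). The proof needs no vector elliptic regularity, no Birman–Solomyak decomposition, no T-coercivity and no flux identity.

**What is cited.** Besides general facts of analysis, we use two earlier results, both of which [1] also quotes without proof. One is the scalar theory of [5], which is needed even to state the theorem. The other is the classical unweighted theory of curl and div on Lipschitz domains [6, 7, 8]. No result proved in [1] or [2] is used.

The idea of correcting a vector potential by the gradient of a scalar solution comes from [1, 2, 3]. Transporting Maxwell compactness by a change of variables is classical for bi-Lipschitz maps (Picard [9]). Radial power maps are a known tool for scalar weighted inequalities (see Horiuchi [10]). Our observation is that such a map produces exactly the pair of weights in this problem.

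## 2. Setting and statement

### 2.1 Geometry and notation

Let $\Omega\subset\mathbb R^3$ be a bounded, simply connected Lipschitz domain with connected boundary and outer normal $\nu$. Let $O$ be the origin. Either $O\in\Omega$, or $\Omega$ coincides near $O$ with a cone with vertex $O$ and smooth cross-section.

The domain is split into Lipschitz subdomains $\Omega_\pm$. The subdomain $\Omega_-$ is $C^2$ except at $O$. Near $O$ it is a cone whose $C^2$ cross-section is compactly contained in that of $\Omega$. The coefficients $\varepsilon,\mu$ are positive constants on $\Omega_+$ and negative constants on $\Omega_-$.

Write $x=r\theta$ with $r=|x|$, and $(u,v)=\int_\Omega u\cdot\bar v$. A star denotes the antidual. **Throughout, $(\sigma,\tau)$ is either $(\varepsilon,\mu)$ or $(\mu,\varepsilon)$.** As subscripts, these letters are labels that select boundary conditions. Put
$$D_\varepsilon=C_c^\infty(\Omega\setminus\{O\}),\qquad D_\mu=C_c^\infty(\overline\Omega\setminus\{O\}),\qquad L_\gamma=\{u:\ r^\gamma u\in L^2(\Omega)^3\}.$$
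The spaces $L_\gamma$ increase with $\gamma$, and $L_\gamma^*=L_{-\gamma}$. The Kondratiev space $V_\sigma^\gamma$ is the closure of $D_\sigma$ for the norm $\|r^\gamma\nabla\varphi\|_{L^2}+\|r^{\gamma-1}\varphi\|_{L^2}$.

For fields that are square integrable away from $O$, define
$$
\begin{aligned}
\operatorname{curl}_\sigma u=B&\iff (u,\operatorname{curl}\psi)=(B,\psi)\quad\text{for all }\psi\in D_\tau^3,\\
\operatorname{div}_\sigma B=0&\iff (B,\nabla\varphi)=0\quad\text{for all }\varphi\in D_\sigma .
\end{aligned}\tag{1}
$$
These are the usual weak equations in $\Omega\setminus\{O\}$. In addition, $\operatorname{curl}_\varepsilon$ imposes $u\times\nu=0$, and $\operatorname{div}_\mu$ imposes $B\cdot\nu=0$, on $\partial\Omega\setminus\{O\}$. From (1) and density,
$$\operatorname{div}_\tau\operatorname{curl}_\sigma u=0,\qquad \operatorname{curl}_\sigma\nabla\varphi=0\quad(\varphi\in V^\gamma_\sigma,\ \gamma\in\mathbb R).\tag{2}$$

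### 2.2 The scalar theory

This subsection recalls [5, Chapter 2], in the form quoted in [1, §3].

An *exponent* of $\sigma$ is a number $\lambda\in\mathbb C$ for which $\operatorname{div}(\sigma\nabla\cdot)=0$ has a nonzero solution $r^\lambda\phi(\theta)$ near $O$, with $\phi\in H^1$. The condition on $\partial\Omega$ is Dirichlet for $\varepsilon$ and Neumann for $\mu$. The first hypothesis of [1] is that both contrasts are critical.

**(A1)** For $\sigma=\varepsilon,\mu$, we have $\sigma|_{\Omega_-}/\sigma|_{\Omega_+}\neq-1$, and some exponent lies on the line $\operatorname{Re}\lambda=-1/2$.

The remaining exponents of $\varepsilon$ and $\mu$ lie at a positive distance from this line. Let $\beta_\star$ be the minimum of that distance and $1/2$. The second hypothesis excludes trapped scalar modes.

**(A2)** For $\sigma=\varepsilon,\mu$ and $0<\beta<\beta_\star$: if $p\in V_\sigma^{-\beta}$ and $\operatorname{div}_\sigma(\sigma\nabla p)=0$, then $\nabla p=0$.

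The *hypersingularities* are the local solutions $r^\lambda\sum_k(\log r)^k\phi_k(\theta)$ with $\operatorname{Re}\lambda=-1/2$, multiplied by a radial cut-off. Fix any space $S_\sigma$ of outgoing hypersingularities given by Mandelstam's radiation principle (the space $\mathcal S^+_\sigma$ of [1]). It is finite dimensional and has these properties:

- $S_\sigma\subset V_\sigma^\gamma$ for every $\gamma>0$, and $\nabla s\notin L^2$ for $s\in S_\sigma\setminus\{0\}$.
- For $s\in S_\sigma$, the function $\operatorname{div}(\sigma\nabla s)$ is in $L^2$ and vanishes near $O$. Moreover $(\sigma\nabla s,\nabla\varphi)=-(\operatorname{div}(\sigma\nabla s),\varphi)$ for $\varphi\in D_\sigma$.

Fix $0<\beta<\beta_\star$. The space of outgoing fields, with the direct sum norm, is
$$F_\sigma=L_{-\beta}\oplus\nabla S_\sigma\subset L_\beta .$$
We write its elements as $u=\tilde u+\nabla s_u$. The form
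$$b(u,\varphi)=(\sigma\tilde u,\nabla\varphi)-(\operatorname{div}(\sigma\nabla s_u),\varphi)$$
is bounded on $F_\sigma\times V_\sigma^\beta$.

**Theorem S** (Rihani [5]). *Under (A1) and (A2), the map $p\mapsto b(\nabla p,\cdot)$ is an isomorphism from $V_\sigma^{-\beta}\oplus S_\sigma$ onto $(V_\sigma^\beta)^*$. For $\sigma=\mu$, both $p$ and the test functions are taken with mean zero.*

### 2.3 The Maxwell problems

Define the test space, the trial space and the divergence constraint by
$$
\begin{aligned}
T_\sigma&=\{v\in F_\sigma:\ \operatorname{curl}_\sigma v\in L_\beta\},\\
U_\sigma&=\{u\in F_\sigma:\ h_u:=\tau^{-1}\operatorname{curl}_\sigma u\in F_\tau\},\\
N_\sigma&=\{u\in F_\sigma:\ \operatorname{div}_\sigma(\sigma u)=0\}.
\end{aligned}
$$
The first two are Banach spaces for the norms $\|v\|_{F_\sigma}+\|\operatorname{curl}_\sigma v\|_{L_\beta}$ and $\|u\|_{F_\sigma}+\|h_u\|_{F_\tau}$. The inclusion $U_\sigma\subset T_\sigma$ is continuous. Their subspaces $T^0_\sigma=T_\sigma\cap N_\sigma$ and $U^0_\sigma=U_\sigma\cap N_\sigma$ are closed.

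For $u\in U_\sigma$ and $v\in T_\sigma$, put
$$a_\omega(u,v)=(\tilde h_u,\operatorname{curl}_\sigma v)-\omega^2\big[(\sigma u,\tilde v)+b(u,s_v)\big],\qquad \ell(v)=(f,v)+(g,\operatorname{curl}_\sigma v).$$
The data are as follows.

- **Electric problem** ($\sigma=\varepsilon$): $f=i\omega J$ and $g=0$, where $\operatorname{div}J=0$ and $J\in L_{-\eta}$ for some $\eta>0$.
- **Magnetic problem** ($\sigma=\mu$): $f=0$ and $g=\varepsilon^{-1}J$, where $J\in L_{-\beta}$.

In both cases $\ell$ is bounded on $T_\sigma$. No relation between $\eta$ and $\beta$ is needed, because $F_\varepsilon\subset L_\eta$ continuously. The two formulations are
$$\text{find }u\in U_\sigma\text{ such that }a_\omega(u,v)=\ell(v)\text{ for all }v\in T_\sigma,\tag{P}$$
$$\text{find }u\in U^0_\sigma\text{ such that }a_\omega(u,v)=\ell(v)\text{ for all }v\in T^0_\sigma.\tag{P$^0$}$$

These are exactly the problems of [1]. The field $\boldsymbol\psi_u$ there is $\tau\tilde h_u$, and the regularized integral of $\sigma u\cdot\bar v$ is the square bracket above. The spaces correspond as follows.

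| | $T_\sigma$ | $U_\sigma$ | $T^0_\sigma$ | $U^0_\sigma$ |
|---|---|---|---|---|
| $\sigma=\varepsilon$ | $\mathbf H_N^{\mathrm{out},\beta}(\mathrm{curl})$ | $\mathscr H_N^{\mathrm{out}}(\mathrm{curl})$ | $\mathbf X_N^{\mathrm{out},\beta}$ | $\mathscr X_N^{\mathrm{out}}$ |
| $\sigma=\mu$ | $\mathbf H^{\mathrm{out},\beta}(\mathrm{curl})$ | $\mathscr H^{\mathrm{out}}(\mathrm{curl})$ | $\mathbf X_T^{\mathrm{out},\beta}$ | $\mathscr X_T^{\mathrm{out}}$ |

Let $A_\sigma(\omega):U_\sigma^0\to(T_\sigma^0)^*$ be the bounded operator $u\mapsto a_\omega(u,\cdot)$.

**Theorem.** *Assume (A1) and (A2). There is a set $\Sigma\subset\mathbb C\setminus\{0\}$ with no finite accumulation point such that the following hold for both problems and every $\beta\in(0,\beta_\star)$.*

1. *$A_\sigma(\omega)$ is Fredholm of index zero for every $\omega\in\mathbb C$. It is an isomorphism exactly when $\omega\notin\Sigma$. In that case* (P$^0$) *has a unique solution, which depends continuously on $J$.*
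2. *For $\omega\ne0$, problems* (P) *and* (P$^0$) *have the same solutions.*
3. *The finite-dimensional kernel of $A_\sigma(\omega)$ does not depend on $\beta$.*

For real $\omega$ this gives Theorems 4.15 and 5.8 of [1].

## 3. Removing the weights

This section does not involve the coefficients. Put
$$W_\sigma=\{w\in L_{-\beta}:\operatorname{curl}_\sigma w\in L_\beta\},\qquad Z_\sigma=\{B\in L_\beta:\operatorname{div}_\sigma B=0\}.$$

**Lemma.** *Let $0\le\beta<1/2$.*

*(a) The kernel of $\operatorname{curl}_\sigma$ in $L_{-\beta}$ is $\nabla V_\sigma^{-\beta}$, which is therefore closed in $L_{-\beta}$. Also $1\in V_\mu^{-\beta}$.*

*(b) There is a compact linear operator $R_\sigma:Z_\tau\to L_{-\beta}$ with $\operatorname{curl}_\sigma R_\sigma B=B$.*

*(c) $(w',\operatorname{curl}_\sigma w)=(\operatorname{curl}_\tau w',w)$ for all $w\in W_\sigma$ and $w'\in W_\tau$.*

**Proof.** *The case $\beta=0$ is classical.* By Hardy's inequality, and because a point has zero $H^1$-capacity, $V_\varepsilon^0=H_0^1(\Omega)$ and $V^0_\mu=H^1(\Omega)$. For $L^2$ fields the test functions in (1) may therefore be taken in these spaces. Hence
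$$W_\varepsilon=H_0(\operatorname{curl}),\qquad W_\mu=H(\operatorname{curl}),$$
$$Z_\varepsilon=\{B\in L^2:\operatorname{div}B=0\},\qquad Z_\mu=\{B\in Z_\varepsilon:B\cdot\nu=0\}.$$
Now (a) is the existence of scalar potentials, and (c) is Green's formula [7, Chapter I, §2].

By [6, Theorems 3.12 and 3.17], curl is a bounded bijection
$$\{w\in H(\operatorname{curl}):\operatorname{div}w=0,\ w\cdot\nu=0\}\to Z_\varepsilon,\qquad \{w\in H_0(\operatorname{curl}):\operatorname{div}w=0\}\to Z_\mu .$$
Both domains embed compactly in $L^2$ [8], so the inverse maps give (b). All of this holds on any bounded, simply connected Lipschitz domain with connected boundary.

*Reduction to $\beta=0$.* Let
$$y=\Phi(x)=r^{1-2\beta}\theta,\qquad\hat\Omega=\Phi(\Omega).$$
Since $\beta<1/2$, the map $\Phi$ is a homeomorphism of $\mathbb R^3$ and a smooth diffeomorphism of $\mathbb R^3\setminus\{O\}$. It preserves cones with vertex $O$, so $\hat\Omega$ coincides with $\Omega$ near $O$. Away from $O$, a smooth diffeomorphism preserves the local Lipschitz property of a boundary [11]. Thus $\hat\Omega$ is again a bounded, simply connected Lipschitz domain with connected boundary.

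The Jacobian matrix of $\Phi$ is $M=r^{-2\beta}(I-2\beta\,\theta\theta^{\mathsf T})$. Its singular values are comparable to $r^{-2\beta}$, and
$$dy=\det M\,dx=(1-2\beta)\,r^{-6\beta}dx.$$
Pull back functions, 1-forms and 2-forms from $\hat\Omega$ by the usual rules:
$$\varphi=\hat\varphi\circ\Phi,\qquad w=M^{\mathsf T}(\hat w\circ\Phi),\qquad B=(\det M)\,M^{-1}(\hat B\circ\Phi).\tag{3}$$
Then $|\hat w|\asymp r^{2\beta}|w|$ and $|\hat B|\asymp r^{4\beta}|B|$, where $\asymp$ denotes two-sided bounds with constants depending only on $\beta$. Therefore
$$|\hat w|^2dy\asymp r^{-2\beta}|w|^2dx,\qquad |\hat B|^2dy\asymp r^{2\beta}|B|^2dx,\qquad |y|^{-2}|\hat\varphi|^2dy\asymp r^{-2\beta-2}|\varphi|^2dx,\tag{4}$$
while the pairing is preserved exactly:
$$\hat w\cdot\overline{\hat B}\,dy=w\cdot\overline B\,dx.\tag{5}$$

The first two rules in (3) are bijections on the test functions $D_\sigma$ and on the test fields $D_\sigma^3$ of the two domains. On these smooth objects, pull-back commutes with the exterior derivative. That is, the second rule sends $\nabla\hat\varphi$ to $\nabla\varphi$, and the third sends $\operatorname{curl}\hat w$ to $\operatorname{curl}w$. By (5), each identity in (1) holds on $\Omega$ if and only if it holds for the corresponding fields on $\hat\Omega$.

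Together with (4), this shows that (3) identifies $L_{-\beta}$, $L_\beta$, $V_\sigma^{-\beta}$, $W_\sigma$ and $Z_\sigma$ with the same spaces on $\hat\Omega$ for $\beta=0$, with equivalent norms. It preserves $\nabla$, $\operatorname{curl}_\sigma$, the pairing and the function $1$. So (a), (b) and (c) follow from the case $\beta=0$ on $\hat\Omega$. ∎

## 4. Proof of the theorem

Let $G_\sigma=\nabla V_\sigma^{-\beta}\oplus\nabla S_\sigma$ be the space of outgoing gradients. By (2) and Lemma (a),
$$T_\sigma=W_\sigma\oplus\nabla S_\sigma,\qquad G_\sigma=\{v\in F_\sigma:\operatorname{curl}_\sigma v=0\}.\tag{6}$$

**Step 1. $F_\sigma=N_\sigma\oplus G_\sigma$, and the projection $P_\sigma$ onto $N_\sigma$ is bounded.**

For $u\in F_\sigma$ and $\varphi\in D_\sigma$ we have $b(u,\varphi)=(\sigma u,\nabla\varphi)$. By density, $u\in N_\sigma$ if and only if $b(u,\cdot)=0$ on $V_\sigma^\beta$.

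The same identity extends by continuity to $\varphi\in V_\sigma^{-\beta}$. For $\sigma=\mu$ this space contains the constants, so $b(u,1)=0$. Hence the mean-zero conditions in Theorem S change neither the set of gradients $\nabla p$ nor the equation.

Theorem S now gives exactly one $\nabla p\in G_\sigma$ with $b(u-\nabla p,\cdot)=0$, and it depends continuously on $u$.

**Step 2. $\operatorname{curl}_\sigma:T_\sigma^0\to Z_\tau$ is an isomorphism, and $T_\sigma^0$ embeds compactly in $F_\sigma$.**

The map takes values in $Z_\tau$ by (2). Its kernel is $N_\sigma\cap G_\sigma=\{0\}$. By (6), applying $P_\sigma$ does not change the curl, so $P_\sigma R_\sigma$ is a bounded right inverse. Consequently $v=P_\sigma R_\sigma\operatorname{curl}_\sigma v$ for all $v\in T^0_\sigma$. Since $R_\sigma$ is compact, so is the embedding.

**Step 3. $A_\sigma(0)$ is an isomorphism.**

We have $\langle A_\sigma(0)u,v\rangle=(\tilde h_u,\operatorname{curl}_\sigma v)$. Thus $A_\sigma(0)$ is the composition of the bounded maps
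$$U_\sigma^0\ \xrightarrow{\ u\,\mapsto\, h_u\ }\ N_\tau\ \xrightarrow{\ h\,\mapsto\,(\tilde h,\,\cdot\,)\ }\ Z_\tau^*\ \xrightarrow{\ (\operatorname{curl}_\sigma)^*\ }\ (T_\sigma^0)^*.$$
The first map is bijective by Step 2, because $N_\tau=\{h\in F_\tau:\tau h\in Z_\tau\}$. The third is the adjoint of the isomorphism in Step 2. The second is the chain of natural identifications
$$N_\tau\ \cong\ F_\tau/G_\tau\ \cong\ L_{-\beta}/\nabla V_\tau^{-\beta}\ \cong\ Z_\tau^* .$$
Here we first use Step 1, and then cancel the common summand $\nabla S_\tau$. The last identification holds because $Z_\tau$ is by definition the annihilator of $\nabla V_\tau^{-\beta}$, which is closed by Lemma (a).

**Step 4. The Fredholm property.**

For $u\in U^0_\sigma$ we have $b(u,\cdot)=0$. Hence
$$A_\sigma(\omega)=A_\sigma(0)-\omega^2K,\qquad \langle Ku,v\rangle=(\sigma u,\tilde v).$$
We have $\|Ku\|\le C\|u\|_{F_\sigma}$, and $U_\sigma^0\subset T^0_\sigma$ embeds compactly in $F_\sigma$. So $K$ is compact.

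By the Riesz–Schauder theorem, $A_\sigma(\omega)$ is Fredholm of index zero. It fails to be invertible exactly on
$$\Sigma=\{\omega\neq0:\ \omega^{-2}\text{ is an eigenvalue of }A_\sigma(0)^{-1}K\},$$
and this set has no finite accumulation point. This proves assertion 1, apart from the independence of $\Sigma$ from $\beta$ and $\sigma$, which is shown in Step 6.

**Step 5. Equivalence of the formulations.**

For $u\in U_\sigma^0$, consider the residual
$$\rho(v)=a_\omega(u,v)-\ell(v)=(\tilde h_u-g,\operatorname{curl}_\sigma v)-\omega^2(\sigma u,\tilde v)-(f,v),\qquad v\in T_\sigma .$$
All three terms vanish for $v\in G_\sigma$:

- the first because $\operatorname{curl}_\sigma v=0$;
- the second because $\sigma u\in Z_\sigma$ and $\tilde v\in\nabla V_\sigma^{-\beta}$;
- the third, present only in the electric case, because $J\in L_{-\eta}$ is divergence free and $G_\varepsilon\subset\nabla V_\varepsilon^\eta$.

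By Step 1 and (6), $T_\sigma=T_\sigma^0+G_\sigma=W_\sigma+G_\sigma$. Therefore
$$\rho=0\text{ on }T_\sigma^0\iff\rho=0\text{ on }T_\sigma\iff\rho=0\text{ on }W_\sigma.\tag{7}$$

In particular, every solution of (P$^0$) solves (P). Conversely, let $u$ solve (P) with $\omega\neq0$. Testing with $v=\nabla\varphi$, $\varphi\in D_\sigma$, gives $\omega^2(\sigma u,\nabla\varphi)=0$. So $u\in U_\sigma^0$, and $u$ solves (P$^0$). This proves assertion 2.

**Step 6. The kernel.**

We claim that $u\in\ker A_\sigma(\omega)$ if and only if, for some $h$,
$$u\in N_\sigma,\qquad h\in N_\tau,\qquad\operatorname{curl}_\sigma u=\tau h,\qquad\operatorname{curl}_\tau h=\omega^2\sigma u.\tag{8}$$
The first three conditions say that $u\in U_\sigma^0$ and $h=h_u$. By (7) with $\ell=0$, such a $u$ is in the kernel if and only if
$$(\tilde h,\operatorname{curl}_\sigma w)=\omega^2(\sigma u,w)\qquad\text{for all }w\in W_\sigma.$$
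This is equivalent to $\operatorname{curl}_\tau\tilde h=\omega^2\sigma u$: take $w\in D_\sigma^3$ for one direction, and use Lemma (c) for the other. Since $\operatorname{curl}_\tau\nabla s_h=0$, the claim follows.

Now let $0<\beta<\gamma<\beta_\star$, and write $N_\sigma^\beta$, $N_\sigma^\gamma$ to show the weight. The two equations in (8) do not involve the weight, and $N_\sigma^\gamma\subset N_\sigma^\beta$ for both values of $\sigma$. So the kernel for $\gamma$ is contained in the kernel for $\beta$.

For the converse, let $v\in N_\sigma^\beta$ with $\operatorname{curl}_\sigma v\in L_\beta$. Since $L_\beta\subset L_\gamma$, Step 2 with weight $\gamma$ gives $v'\in N_\sigma^\gamma$ with the same curl. Step 2 with weight $\beta$ then gives $v=v'$. Applying this to $u$, and to $h$ with $\sigma$ and $\tau$ exchanged, shows that a solution of (8) for $\beta$ is also a solution for $\gamma$. This proves assertion 3, and shows that $\Sigma$ does not depend on $\beta$.

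Finally, for $\omega\ne0$ the map $(u,h)\mapsto(h,\omega^2u)$ is a bijection from the solutions of (8) onto the solutions of (8) with $\sigma$ and $\tau$ exchanged. So $\Sigma$ is the same for the electric and magnetic problems. ∎

**Remark.** About the materials, the proof uses only that $\sigma^{\pm1}\in L^\infty$, the two listed properties of the finite-dimensional spaces $S_\sigma$, and the conclusion of Theorem S. It therefore applies unchanged to complex or matrix-valued coefficients for which these hold, and it allows $S_\varepsilon$ or $S_\mu$ to be zero. It also gives the restriction $\beta<1/2$ a geometric meaning: it is the condition for $r\mapsto r^{1-2\beta}$ to be increasing.
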